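\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Serving Arbitrary Parallel Requests in Binary Codes with Nearly Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has availability $t$ if $t$ requests for one coordinate can be served from disjoint groups of other coordinates. It is a $t$-batch code if disjoint groups exist for any $t$ requests, equal or not. Systematic linear $t$-batch codes of length $n$ are known to need redundancy $\Omega(\sqrt{tn})$ for $t\ge3$, while the best published construction for small $t$ has redundancy $O(t^{3/2}\sqrt n\log n)$. We show that the lower bound is essentially the truth. For an absolute constant $\gamma>0$ and all $2\le t\le n^\gamma$, we construct a binary linear $t$-batch code with redundancy $O(\sqrt{tn}\,\log^2t)$, in which every coordinate may be requested. In particular, the optimal redundancy is $\Theta(\sqrt n)$ for each fixed $t\ge3$, and it is $n^{(1+\varepsilon)/2+o(1)}$ for $t=n^\varepsilon$ with $0<\varepsilon\le\gamma$.
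\end{abstract}

\section{Introduction}
A storage system that holds popular data must answer many reads at once without sending two of them to the same node. Codes with \emph{availability} $t$ were introduced for this purpose: each coordinate can be recovered from $t$ disjoint groups of other coordinates \cite{rawat2014,tamo2014}. Wang and Zhang \cite{wang2015} obtained this property for all coordinates of a binary code with groups of size $r$ and rate $\frac r{r+t}$, for any $r$ and $t$. The question behind this line of work is how much redundancy parallel access really costs.

Availability covers the case in which all $t$ readers want the same symbol. In general they want several symbols, each with some multiplicity. Codes that serve every such pattern are the (primitive multiset) \emph{batch codes} of Ishai, Kushilevitz, Ostrovsky and Sahai \cite{ishai2004}. The version in which parity symbols may also be requested was recently studied in \cite{boruchovsky2026}. The basic problem, open since \cite{ishai2004}, is to find the least redundancy $n-k$ of a $t$-batch code of length $n$ and dimension $k$.

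For linear codes, Rao and Vardy \cite{rao2016} and Wootters \cite{wootters2016} proved that redundancy $\Omega(\sqrt n)$ is needed as soon as $t\ge3$. Li and Wootters \cite{li2021bound} raised this to $\Omega(\sqrt{tn})$. Constructions have come from graphs without short cycles \cite{rawat2016}, from multiplicity and lifted codes \cite{asi2019,holzbaur2021}, and from finite geometry. Vardy and Yaakobi \cite{vardy2016} reached $O(\sqrt n\log n)$ for fixed $t$. Polyanskaya, Polyanskii and Vorobyev \cite{ppv2020} reached $O(t^{3/2}\sqrt n\log n)$, which is the best published bound we know when $t$ is a small power of $n$. The two sides thus differ by more than a factor $t$; see Table \ref{tab}.

\begin{table}[htb]
\centering
\scriptsize
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & Requests served & Redundancy\\ \hline
\cite{wang2015}, fixed $t$ & one symbol, $t$ times & $\Theta(n^{1-1/t})$\\ \hline
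\cite{li2021lifted}, large alphabet & one symbol, $t$ times & $O(t^{0.585}\sqrt n)$\\ \hline
\cite{vardy2016}, fixed $t$ & any $t$ & $O(\sqrt n\log n)$\\ \hline
\cite{ppv2020} & any $t$ & $O(t^{3/2}\sqrt n\log n)$\\ \hline
This paper, $t\le n^\gamma$ & any $t$ & $O(\sqrt{tn}\log^2t)$\\ \hline
Lower bound \cite{li2021bound} & any $t$ & $\Omega(\sqrt{tn})$\\ \hline
\end{tabular}
\caption{Redundancy of linear codes for parallel access}
\label{tab}
\end{table}

\subsection{Our Contribution}
We close this gap up to a factor $\log^2t$ when $t$ is at most a small power of $n$.

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. For all integers $t\ge1$ and $n\ge(2t)^K$, there is a binary linear all-symbol $t$-batch code of length $n$ with redundancy at most
\[
K\sqrt{tn}\,\log_2^2(2t).
\]
The same holds over every field.
\end{theorem}

Two features are worth noting.
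\begin{itemize}
\item[(1)] The overhead $\log^2(2t)$ does not depend on $n$. For fixed $t\ge3$ the bound is therefore tight up to a constant.
\item[(2)] The code is defined by $0/1$ parity checks, and recovery uses only additions and subtractions.
\end{itemize}
We do not bound the size of the recovering sets, so the theorem does not settle the optimal rate for a given locality $r$.

The proof departs from the usual plan of choosing parity checks that are disjoint to begin with. Each request receives a long check, which we call a \emph{line}, and two lines are allowed to cross. Every crossing point is then cancelled from one of the two lines by a second kind of check, a \emph{patch}. The difficulty is that a patch must meet one line in exactly one point and miss all the lines of the other requests. We arrange this by laying out lines and patches along an induced matching of a dense graph.

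The graph is built from the dense Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov \cite{alon2013}, together with expansion and Hall's theorem, a combination already used in \cite{ishai2004}. We also use a set-pair system in the style of Bollob\'as \cite{bollobas1965}. All the properties we need from these tools are proved below.

\subsection{Organization}
Section \ref{sec2} gives the definitions and a lemma on induced matchings. Section \ref{sec3} constructs the code and proves Theorem \ref{main}. Section \ref{sec4} compares it with earlier constructions and with the lower bound. Section \ref{sec5} lists what remains open.

\section{Availability and Batch Recovery}\label{sec2}
Write $[m]=\{1,\dots,m\}$, and write $\mathbf 1_A$ for the indicator vector of a set $A$.

\begin{definition}\label{def}
A linear code of length $n$ is an \emph{all-symbol $t$-batch code} if for all $x_1,\dots,x_t\in[n]$, not necessarily distinct, the dual code contains vectors $f_1,\dots,f_t$ such that $f_a(x_a)=1$ for each $a$ and the sets
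\[
R_a=\supp f_a\setminus\{x_a\},\qquad a\in[t],
\]
are pairwise disjoint.
\end{definition}

The symbol at $x_a$ is then a linear combination of the symbols in $R_a$. Taking $x_1=\dots=x_t$ gives availability $t$ for all coordinates. The usual definition of a systematic $t$-batch code is weaker: only information symbols are requested, and a request may be served by reading the symbol itself. So any code in Definition \ref{def} becomes a systematic $t$-batch code once an information set is chosen. Deleting columns from a parity check matrix preserves the property, because we can restrict the vectors $f_a$.

We use the following form of the Gilbert--Varshamov bound.

\begin{lemma}\label{gv}
If $e\ge1$ and $m\ge3e$, there is a binary linear code of length $m$, dimension $e$ and minimum distance greater than $m/8$.
\end{lemma}
\begin{proof}
A uniform vector of $\F_2^m$ has weight at most $m/8$ with probability at most $2^{-0.45m}$, since the binary entropy of $1/8$ is less than $0.55$. Apply a union bound over the nonzero inputs of a random linear map $\F_2^e\to\F_2^m$.
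\end{proof}

A matching in a graph is \emph{induced} if the graph has no other edge between its vertices. The next construction is from \cite{alon2013}.

\begin{lemma}\label{ams}
Let $J\ge2$ be a power of two and $M\ge0$ an integer. There is a simple bipartite graph with at most $23\sqrt{J(M+J^{24})}$ vertices on each side whose edge set is partitioned into $M$ induced matchings of size $J$.
\end{lemma}
\begin{proof}
Write $J=2^e$, and let $m$ be the least integer with $256^m\ge2J(M+J^{24})$. Then $m\ge3e$ and $16^m\le23\sqrt{J(M+J^{24})}$. Let both sides be $[16]^m$. Join a left word to a right word if they agree in at most $m/8$ positions. By Markov's inequality there are at least $256^m/2\ge JM$ edges.

Take the code of Lemma \ref{gv}. A codeword $\sigma$ acts on a pair of words by exchanging their letters at the positions in $\supp\sigma$. This action maps edges to edges. Fix an edge and two codewords $\sigma\ne\sigma'$. The left end of its image under $\sigma$ agrees with the right end of its image under $\sigma'$ wherever $\sigma$ and $\sigma'$ differ. These two vertices are therefore not adjacent. It follows that each orbit is an induced matching of size $J$. Keep $M$ orbits and delete the other edges.
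\end{proof}

\section{Code Construction}\label{sec3}
We first build a bipartite graph $\Gamma$ whose size depends only on $t$. Its left vertices will label families of lines, and its right vertices will label families of patches.

\subsection{The graph}
Let $\kappa$ be the least power of two with $\kappa\ge1024t$, and put $C=(4\kappa)^{25}$. We call the elements of $[C]$ \emph{regions}.

\begin{lemma}\label{graph}
There are an integer $S=O(\kappa\log\kappa)$ and a simple bipartite graph $\Gamma$ with $O(\sqrt{\kappa C}\log^2\kappa)$ vertices, whose edges are indexed bijectively by the pairs $(c,s)\in[C]\times[S]$, such that the following hold.
\begin{itemize}
\item[(1)] For each region $c$, its edges $(c,s)$, $s\in[S]$, form a matching.
\item[(2)] Let $D$ be a set of at most $\kappa$ left vertices, and let $m_c\ge0$ be integers with $\sum_cm_c\le\kappa$. Then $\Gamma$ has an induced matching that avoids $D$ and contains exactly $m_c$ edges of each region $c$.
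\end{itemize}
\end{lemma}
\begin{proof}
Put $d=2\log_2(4C)$. Call $J\in\{2,4,8,\dots,4\kappa\}$ a \emph{scale}, and put $P_J=512\kappa/J$. For each scale choose $d$ partitions of $[C]$, each into $P_J$ possibly empty \emph{blocks}. Blocks from different partitions are regarded as different. We can choose the partitions so that
\begin{equation}\label{exp}
\begin{gathered}
\text{every $E\subseteq[C]$ with $|E|\le8\kappa/J$ meets}\\
\text{at least $\tfrac34d|E|$ blocks of scale $J$.}
\end{gathered}
\end{equation}
To see this, assign regions to blocks independently and uniformly. Fix $E$ of size $j\le P_J/64$, and expose its $dj$ assignments one at a time. Each repeats an earlier block with conditional probability at most $1/64$. So more than $dj/4$ repeats occur with probability at most $2^{dj}64^{-dj/4}=(4C)^{-j}$. Since $\sum_{j\ge1}C^j(4C)^{-j}<1$, a good choice exists at each scale.

For each block of scale $J$ with $M$ regions, take the graph of Lemma \ref{ams} and give one of its $M$ matchings to each of these regions. Let $\Gamma$ be the vertex-disjoint union of all these graphs. Every region receives $S=d\sum_JJ<8\kappa d$ edges, which we number arbitrarily. They form a matching, so (1) holds.

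We have $P_JJ^{24}\le128(4\kappa)^{24}\le C$. By the Cauchy--Schwarz inequality, one partition contributes at most
\[
23\sqrt{JP_J\,(C+P_JJ^{24})}\le736\sqrt{\kappa C}
\]
vertices to each side. There are $d\log_2(4\kappa)=O(\log^2\kappa)$ partitions, which gives the bound on the number of vertices.

It remains to prove (2). Call a block of scale $J$ \emph{damaged} if its graph contains at least $J/2$ vertices of $D$. There are at most $2\kappa/J$ damaged blocks of scale $J$, and none of scale $4\kappa$. Call a region \emph{$J$-safe} if at most $d/2$ of its $d$ blocks of scale $J$ are damaged.

Fewer than $2\kappa/J$ regions fail to be $J$-safe. Otherwise, take a set $E$ of $\lceil2\kappa/J\rceil\le8\kappa/J$ such regions. It meets fewer than $d|E|/2$ undamaged blocks of scale $J$. By \eqref{exp} it then meets more than $d|E|/4\ge2\kappa/J$ damaged ones, which is impossible.

For each $c$ with $m_c>0$, let $J_c$ be the least scale $J\ge2m_c$ for which $c$ is $J$-safe. If $J_c=J$, then either $m_c>J/4$, or $J/2$ is a scale and $c$ is not $(J/2)$-safe. Each alternative holds for at most $4\kappa/J$ regions. Hence \eqref{exp} applies to every set $E$ of regions with $J_c=J$. Such a set meets at most $d|E|/2$ damaged blocks of scale $J$, and so at least $d|E|/4\ge|E|$ undamaged ones.

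By Hall's theorem we can assign distinct undamaged blocks to the regions with $m_c>0$, where the block of $c$ contains $c$ and has scale $J_c$. In that block, more than $J_c/2\ge m_c$ edges of the matching of $c$ avoid $D$. Choose $m_c$ of them. The chosen edges come from induced matchings in vertex-disjoint parts of $\Gamma$, so together they form an induced matching.
\end{proof}

By (1), a vertex of $\Gamma$ lies on at most one edge of any given region.

\subsection{The parity check matrix}
Let $Q$ be the largest power of two with $CQ^{102}\le n$. Both $C$ and $S$ are bounded by polynomials in $t$. So if the constant $K$ in Theorem \ref{main} is large enough, then
\begin{equation}\label{big}
Q\ge(4t^4S^4C)^2.
\end{equation}
Put
\[
\nu=16\log_2Q,\quad H=\Bigl\lceil\sqrt{n/(CQ^{34})}\Bigr\rceil,\quad W=QH.
\]
Then $2^\nu=Q^{16}$ and $H\ge Q^{34}$.

Let $Z$ be the set of binary arrays $z=(z_{i,j})$ with $i\in[\nu]$ and $j\in\{0,1\}$. By Lemma \ref{gv} and \eqref{big}, there are words $\sigma^1,\dots,\sigma^S\in\{0,1\}^\nu$ at pairwise distance greater than $\nu/8$. For $s\in[S]$ define $\pi_s,\bar\pi_s:Z\to\F_2^\nu$ by
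\[
\pi_s(z)_i=z_{i,\sigma^s_i},\qquad \bar\pi_s(z)_i=z_{i,1-\sigma^s_i}.
\]
These maps have two properties.
\begin{itemize}
\item[(P1)] For each $s$, the map $z\mapsto(\pi_s(z),\bar\pi_s(z))$ is a bijection from $Z$ to $\F_2^\nu\times\F_2^\nu$.
\item[(P2)] Let $s\ne s'$, fix $\xi\in\F_2^\nu$, and let $\zeta\in\F_2^\nu$ be uniform. The probability that some $z$ satisfies both $\pi_s(z)=\xi$ and $\bar\pi_{s'}(z)=\zeta$ is at most $Q^{-2}$.
\end{itemize}
For (P2), note that $\pi_s$ and $\bar\pi_{s'}$ read the same entry at every $i$ with $\sigma_i^s\ne\sigma_i^{s'}$. So $\zeta$ must agree with $\xi$ in more than $\nu/8=2\log_2Q$ specified positions.

The coordinates of the code are the points
\[
y=(u,c,b,z,h)\in X=[W]\times[C]\times\Z_Q\times Z\times\Z_H .
\]
We say that $y$ lies in \emph{strip} $u$ and in \emph{region} $c$. We have
\begin{equation}\label{size}
|X|=C\,(Q2^\nu H)^2,\qquad n\le|X|\le4n,\qquad |X|\le Q^{103}.
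\end{equation}
The last bound follows from $n<C(2Q)^{102}$ and $Q\ge C^2\ge2^{104}C$.

For all edges $e$ of $\Gamma$, all $u\in[W]$ and all $z\in Z$, choose independent uniform elements
\[
\rho_e\in\Z_Q,\qquad\tau_{e,u}\in\F_2^\nu,\qquad\theta_{e,u,z}\in\Z_H .
\]
For an edge $e=(c,s)$ and a point $y=(u,c,b,z,h)$ of its region, put
\[
\lambda_e(y)=\bigl(b-\rho_e,\ \bar\pi_s(z)-\tau_{e,u},\ h-\theta_{e,u,z}\bigr).
\]
We now define the two kinds of checks.
\begin{itemize}
\item For a left vertex $\alpha$ and $i\in\Z_Q\times\F_2^\nu\times\Z_H$, the \emph{line} $L(\alpha,i)$ is the set of points $y$ whose region has an edge $e$ at $\alpha$ with $\lambda_e(y)=i$.
\item For a right vertex $\beta$, a strip $u$ and $\xi\in\F_2^\nu$, the \emph{patch} $T(\beta,u,\xi)$ is the set of points $(u,c,b,z,h)$ whose region has an edge $(c,s)$ at $\beta$ with $\pi_s(z)=\xi$.
\end{itemize}
The rows of the parity check matrix are the indicator vectors of all lines and all patches. Each vertex of $\Gamma$ contributes $Q2^\nu H=\sqrt{|X|/C}$ rows. By Lemma \ref{graph}, the number of rows is
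\begin{equation}\label{rows}
O(\sqrt{\kappa C}\log^2\kappa)\sqrt{|X|/C}=O\bigl(\sqrt{tn}\,\log^2(2t)\bigr).
\end{equation}

\subsection{Crossings and defects}
A \emph{flag} is a pair $\phi=(x,s)\in X\times[S]$. Write $x=(u_x,c_x,b_x,z_x,h_x)$ and $e=(c_x,s)$. We call $c_x$ the \emph{home region} of $\phi$. Denote the left end of $e$ by $\alpha(\phi)$ and the right end by $\beta(\phi)$. We call $\alpha(\phi)$ the \emph{label} of $\phi$. Put
\[
L(\phi)=L(\alpha(\phi),\lambda_e(x)),\qquad L^\circ(\phi)=L(\phi)\setminus\{x\}.
\]
The line $L(\phi)$ contains $x$. For a point $y=(u,c_x,b,z,h)$ of the home region, put
\[
T(y,\phi)=T(\beta(\phi),u,\pi_s(z)).
\]
This patch contains $y$.

We record the distribution of $L(\phi)$. Let $e'=(c,s')$ be an edge at $\alpha(\phi)$. In region $c$, the line consists of the points $(u,c,b,z,h)$ with
\begin{align*}
b&=b_x+\rho_{e'}-\rho_e,\\
\bar\pi_{s'}(z)&=\bar\pi_s(z_x)+\tau_{e',u}-\tau_{e,u_x},\\
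h&=h_x+\theta_{e',u,z}-\theta_{e,u_x,z_x}.
\end{align*}
Call the three right-hand sides the \emph{level} of $\phi$ at $c$, its \emph{face} at $(u,c)$, and its \emph{height} at $(u,c,z)$. They have the following properties.
\begin{itemize}
\item The level at $c_x$, the face at $(u_x,c_x)$ and the height at $(u_x,c_x,z_x)$ are constants. All other levels, faces and heights are independent and uniform.
\item They involve only random variables of edges at $\alpha(\phi)$. So flags with different labels are independent.
\item For given $(u,c)$, at most $2^\nu$ values of $z$ occur on the line, each in exactly one point.
\end{itemize}

If two flags have different labels and the same home region, a \emph{crossing} of them is a point of that region lying on both punctured lines $L^\circ$. Flags with different home regions have no crossings, by definition.

Fix $Y\subseteq X$ with $|Y|\le t$. Call a strip \emph{free} if it contains no point of $Y$. Consider tuples of flags $(x,s)$ with $x\in Y$ in which different flags have different labels. Such a tuple is a \emph{defect} for $Y$ in the following four cases.
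\begin{itemize}
\item[(D1)] $(\phi_1,\phi_2)$ with $\phi_1\ne\phi_2$: the sets $L^\circ(\phi_1)$ and $L^\circ(\phi_2)$ share a point that is not a crossing.
\item[(D2)] $(\phi_1,\phi_2)$ with $\phi_1\ne\phi_2$: there is a crossing in a strip that is not free.
\item[(D3)] $(\phi_1,\phi_2,\phi_3,\phi_4)$ with $\phi_1\ne\phi_2$ and $\phi_3\ne\phi_4$: one strip contains a crossing $y$ of $\phi_1,\phi_2$ and a crossing $y'$ of $\phi_3,\phi_4$, where $(\{\phi_1,\phi_2\},y)\ne(\{\phi_3,\phi_4\},y')$.
\item[(D4)] $(\phi_1,\phi_2,\phi_3)$ with $\phi_1\notin\{\phi_2,\phi_3\}$, where $\phi_3=\phi_2$ is allowed: there is a crossing $y$ of $\phi_1,\phi_2$ in a free strip such that $T(y,\phi_2)$ meets $L(\phi_3)$ in a region whose edge at $\beta(\phi_2)$ differs from its edge at $\alpha(\phi_3)$.
\end{itemize}

\begin{lemma}\label{prob}
For fixed $Y$, a fixed tuple is a defect of a given type with probability at most $C/Q$.
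\end{lemma}
\begin{proof}
(D1) The shared point lies in a region that is not the home of both flags. There, at least one of the two levels is uniform and independent of the other. They agree with probability $1/Q$, and there are at most $C$ regions.

(D2) Condition on all levels and faces. In a given strip, a crossing can occur at no more than $2^\nu$ values of $z$. The point of a flag has been removed from its punctured line, so a crossing requires two nonconstant heights to be equal. This has probability $1/H$. At most $t$ strips are not free, so the total is at most $t2^\nu/H\le C/Q$.

(D3) Condition in the same way. There are at most $W4^\nu$ choices for the strip and the two values of $z$. Each choice requires two different equalities between independent uniform heights. These hold together with probability $H^{-2}$, even if they have a variable in common. The total is at most $W4^\nu/H^2=Q^{33}/H\le1/Q$.

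(D4) Let $c$ be the common home region of $\phi_1$ and $\phi_2$. Fix a free strip $u$ and $z\in Z$. Both faces at $(u,c)$ and both heights at $(u,c,z)$ are uniform. So a crossing with these values of $u$ and $z$ has probability at most $4^{-\nu}H^{-1}$. The patch $T(y,\phi_2)$ is determined by $u$ and $z$.

Now fix a region $c'$ whose edges at $\beta(\phi_2)$ and $\alpha(\phi_3)$ both exist and differ. The face of $\phi_3$ at $(u,c')$ is uniform, because $u$ is free. It is also independent of the crossing. This is clear if $\phi_3\ne\phi_2$. If $\phi_3=\phi_2$, it holds because the two edges coincide in region $c$, so that $c'\ne c$. By (P2), the patch meets $L(\phi_3)$ in region $c'$ with conditional probability at most $Q^{-2}$. Summing over $u$, $z$ and $c'$ gives at most
\[
W\cdot4^\nu\cdot C\cdot4^{-\nu}H^{-1}Q^{-2}=C/Q.\qedhere
\]
\end{proof}

Some request patterns will have defects. The next lemma shows that no pattern has many independent ones.

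\begin{lemma}\label{hit}
With probability at least $1-Q^{-t}$, the following holds for every nonempty $Y\subseteq X$ with $|Y|\le t$. There is a set $D$ of at most $\kappa$ left vertices such that every defect for $Y$ contains a flag with label in $D$.
\end{lemma}
\begin{proof}
Fix $Y$. There are at most $4(tS)^4$ choices of a type and a tuple. Tuples with disjoint sets of labels give independent events, since patches are not random. By Lemma \ref{prob} and \eqref{big}, the probability that $Y$ has $208t$ defects with pairwise disjoint label sets is at most
\[
\bigl(4t^4S^4C/Q\bigr)^{208t}\le Q^{-104t}.
\]
By \eqref{size} there are at most $Q^{103t}$ sets $Y$. So with probability at least $1-Q^{-t}$, no $Y$ has such a family.

Given $Y$, take a maximal family of defects with pairwise disjoint label sets, and let $D$ be the set of all their labels. Then $|D|\le4\cdot208t\le\kappa$. By maximality, every defect has a label in $D$.
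\end{proof}

\subsection{The recovering sets}
\begin{proof}[Proof of Theorem \ref{main}]
Fix a choice of the random variables for which the conclusion of Lemma \ref{hit} holds. Let $x_1,\dots,x_t\in X$ be the requests, let $Y=\{x_1,\dots,x_t\}$, and let $D$ be given by that lemma. Let $m_c$ be the number of indices $a$ for which $x_a$ lies in region $c$.

By Lemma \ref{graph}(2), there is an induced matching $e_1,\dots,e_t$ that avoids $D$, with $e_a=(c_{x_a},s_a)$. Put $\phi_a=(x_a,s_a)$ and $L_a=L(\phi_a)$. These flags have distinct labels outside $D$, so no tuple of them is a defect. Excluding (D1)--(D3) gives the following picture:
\begin{itemize}
\item two of the sets $L^\circ(\phi_a)$ meet only at crossings;
\item every crossing lies in a free strip;
\item a strip contains at most one crossing, and that crossing belongs to only one pair of flags.
\end{itemize}

Let $y$ be a crossing of $\phi_a$ and $\phi_{a'}$ with $a<a'$. Assign $y$ to $a$, and put $T_y=T(y,\phi_{a'})$. We claim that
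\begin{equation}\label{key}
T_y\cap L_{a'}=\{y\},\qquad T_y\cap L_j=\emptyset\ \text{ for }j\ne a,a'.
\end{equation}
Let $j\ne a$ and $y'\in T_y\cap L_j$. The region of $y'$ has an edge at $\beta(\phi_{a'})$ and an edge at $\alpha(\phi_j)$. Since $(\phi_a,\phi_{a'},\phi_j)$ is not a defect of type (D4), these are the same edge. The matching is induced, so $j=a'$ and this edge is $e_{a'}$.

Thus $y'$ lies in the same strip and region as $y$. Their $Z$-coordinates have the same image under $\pi_{s_{a'}}$, because both points lie in $T_y$. They have the same image under $\bar\pi_{s_{a'}}$, because both lie in $L_{a'}$. By (P1) the $Z$-coordinates are equal. The line has only one point with a given strip, region and $Z$-coordinate, so $y'=y$. This proves \eqref{key}.

Now define the dual codewords
\[
f_a=\mathbf 1_{L_a}-\sum_{y\text{ assigned to }a}\mathbf 1_{T_y},\qquad a\in[t].
\]
Each $T_y$ lies in the free strip of $y$, so $f_a(x_a)=1$. We check that the sets $R_a=\supp f_a\setminus\{x_a\}$ are disjoint one strip at a time.

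In a strip with no crossing, each $R_a$ coincides with $L^\circ(\phi_a)$, and these sets are disjoint there.

Consider a strip with a crossing $y$ assigned to $a$. In this strip $R_j$ coincides with $L_j$ for every $j\ne a$, and these sets are pairwise disjoint. We have $f_a(y)=1-1=0$, so in this strip $R_a$ is contained in $(L_a\cup T_y)\setminus\{y\}$. The line $L_a$ meets the other lines here only at $y$. By \eqref{key}, the same is true of $T_y$. Hence $R_a$ is disjoint from every other $R_j$.

So the code is an all-symbol $t$-batch code of length $|X|\ge n$, over any field. Delete $|X|-n$ columns of the parity check matrix. The redundancy is at most the number of rows, which is bounded in \eqref{rows}.
\end{proof}

\subsection{Relation with the Wang--Zhang design}
The design used in \cite{wang2015} can itself be read as a decomposition into induced matchings. Join a $(t-1)$-subset $E\subseteq[m]$ to an element $i\in[m]$ when $i\notin E$. For each $t$-subset $F$, the edges $(F\setminus\{i\},i)$ with $i\in F$ form an induced matching of size $t$. Its left ends are exactly the $t$ checks through the coordinate $F$. The same structure is familiar from coded caching; see \cite{shanmugam2017}.

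When this graph is dense, its size is exponential in $t$. Lemma \ref{ams} replaces it by a dense graph of size polynomial in $t$. Lemma \ref{graph} then extends the induced property from one coordinate's matching to arbitrary collections of requests.

\section{Comparisons with Other Constructions and Redundancy Bounds}\label{sec4}

\subsection{Comparison with Other Constructions}
For $t=n^\varepsilon$, the construction of \cite{ppv2020} has redundancy $n^{1/2+3\varepsilon/2+o(1)}$. Theorem \ref{main} gives $n^{1/2+\varepsilon/2+o(1)}$ for small $\varepsilon$. For fixed $t$, it removes the factor $\log n$ from the general bound of \cite{vardy2016}.

For large $t$ in our range, the redundancy is also smaller than that of the standard codes that provide availability alone. These have redundancy $O(t\sqrt n)$ in the binary case \cite{fazeli2015} and $O(t^{0.585}\sqrt n)$ over large alphabets \cite{li2021lifted}. We make no claim of optimality for availability alone, since the lower bound below uses requests for many different symbols.

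The code of \cite{wang2015} has length $n=\binom{r+t}t$ and redundancy $\binom{r+t-1}{t-1}$, which is of order $n^{1-1/t}$ for fixed $t$. It retains an advantage that our code lacks: its recovering sets have size only $r$.

\subsection{Comparison with the Lower Bound}
Let $\rho_{\F}(n,t)$ be the least redundancy of a systematic linear $t$-batch code of length $n$ over a finite field $\F$. Li and Wootters \cite{li2021bound} proved that $\rho_{\F}(n,t)=\Omega(\sqrt{tn})$ for $t\ge3$; we use this only when $t$ is at most a small power of $n$. Combining it with Theorem \ref{main} gives the following.

\begin{corollary}
There is an absolute constant $\gamma>0$ such that, for every finite field $\F$ and all $3\le t\le n^\gamma$,
\[
\Omega(\sqrt{tn})\le\rho_{\F}(n,t)\le O(\sqrt{tn}\,\log^2t).
\]
The same bounds hold for all-symbol $t$-batch codes.
\end{corollary}
\begin{proof}
Take $\gamma=1/(2K)$, so that $(2t)^K\le t^{2K}\le n$. Every all-symbol $t$-batch code is a systematic $t$-batch code. Hence both the construction and the lower bound apply to both classes.
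\end{proof}

In this range, therefore, neither the binary alphabet nor the requirement to serve parity symbols raises the optimal redundancy of a linear code by more than a factor $O(\log^2t)$.

\section{Conclusions}\label{sec5}
We have determined the redundancy that a linear code needs in order to serve $t$ arbitrary requests in parallel. It is $\sqrt{tn}$ up to a factor $O(\log^2t)$, for all $3\le t\le n^\gamma$.

Several questions remain. Our $\gamma$ is very small and has not been optimized: for large $t$ the proof needs roughly $n\ge t^{7000}$. The construction is randomized. One logarithm comes from the scales in Lemma \ref{graph} and the other from the $d$ partitions at each scale, and we do not know whether either is necessary. Finally, it would be interesting to know whether cancelling crossings also helps when the recovering sets must be small, as they are in \cite{wang2015}.

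\end{document}
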